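\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ker}{\mathrm{Ker}}

\title{On good reduction of proper polycurves with sections:\\ a proof by finite coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Nagamachi's good reduction criterion for proper polycurves with sections. It works with explicit finite \'etale coverings and the torsion points of one Jacobian. It needs no Tannakian categories, no exact sequence of completed fundamental groups, and no appeal to the criterion of Oda and Tamagawa.
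\end{abstract}

\tableofcontents

\section{Introduction}

Let $O_K$ be a discrete valuation ring with fraction field $K$ and residue characteristic $p\geq 0$. Fix a separable closure $K^{\sep}$ and an inertia subgroup $I_K$ of $G_K=\mathrm{Gal}(K^{\sep}/K)$. A proper smooth $K$-scheme has \emph{good reduction} if it is the generic fiber of a proper smooth $O_K$-scheme, called a \emph{smooth model}.

For abelian varieties, good reduction is governed by the action of $I_K$ on torsion points. This is the N\'eron--Ogg--Shafarevich criterion \cite{ST}. For curves of genus at least $2$ the Jacobian is not enough, and Oda \cite{Oda} and Tamagawa \cite[\S5]{Tama} showed that one should use the pro-$l$ fundamental group instead. Nagamachi \cite{Nag1} extended their criterion to the following varieties.

A \emph{proper curve} over a scheme is a proper smooth morphism whose geometric fibers are connected curves of genus $\geq1$. A \emph{proper polycurve with sections} over $K$ is a $K$-scheme $X$ with a factorization
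\begin{equation}\label{tower}
X=X_n\to X_{n-1}\to\cdots\to X_0=\Spec K
\end{equation}
in which each $X_i\to X_{i-1}$ is a proper curve with a section $s_i$. The \emph{maximal genus} of $X$ is the least $g$ for which there is such a factorization with all genera $\leq g$.

For a profinite group $\Delta$, let $\Delta^{p'}$ be its maximal pro-prime-to-$p$ quotient; every positive integer counts as prime to $0$. Let $x$ be a closed point of $X$ with residue field $K(x)$, and $\bar x$ a geometric point above it. A valuation ring of $K(x)$ over $O_K$ gives an inertia group $I_{K(x)}$, which acts on $\pi_1(X\otimes K(x)^{\sep},\bar x)^{p'}$.

\begin{thm}[Nagamachi {\cite{Nag1}}]\label{main}
Let $X$ be a proper polycurve with sections over $K$, of maximal genus $g$. Of the two conditions below, (A) always implies (B), and the converse holds if $p=0$ or $p>2g+1$.
\begin{description}
\item[(A)] $X$ has good reduction.
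\item[(B)] $I_{K(x)}$ acts trivially on $\pi_1(X\otimes K(x)^{\sep},\bar x)^{p'}$, for every closed point $x$ of $X$ and every valuation ring of $K(x)$ over $O_K$.
\end{description}
\end{thm}

The proof in \cite{Nag1} builds a homotopy exact sequence for Tannaka duals of categories of $\mathbb Q_l$-sheaves, adapts an extension theorem of Drinfeld, and applies Oda's criterion. A lighter proof for genera $\geq2$ is given in \cite[Theorem 1.1.4]{Nag2}. It constructs a quotient of the geometric fundamental group, between the pro-$p'$ and pro-$l$ completions, for which the homotopy sequence is exact, and it then applies the Oda--Tamagawa criterion. That theorem needs only one rational point and no sections; we do not reprove the case without sections.

Both proofs have to overcome the failure of exactness of pro-$p'$ completion, because they need the whole pro-$l$ or pro-unipotent fundamental group of a fiber. Our proof does not use that group. Suppose that $Y=X_{n-1}$ has a smooth model, and let $\xi$ be the generic point of its special fiber. Let $X'\to X$ be the pullback of multiplication by $l$ on the Jacobian of $X/Y$. Let $W\to X'$ be the pullback of multiplication by $l^m$ on the Jacobian $J'$ of $X'/Y$. For a suitable prime $l$, a counting argument shows that $W\to X$ has geometric monodromy of order prime to $p$. Over a rational point of the section, inertia fixes one point of $W$, so by (B) it fixes all of them. These points include a fiber of $J'[l^m]$, and it follows that $J'$ has good reduction at $\xi$. A second count, of irreducible components modulo $l$, shows that $X/Y$ has good reduction at $\xi$. Purity then extends the curve over the whole model.

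The results we quote are the N\'eron--Ogg--Shafarevich criterion, Grothendieck's specialization theorem and Moret-Bailly's purity theorem \cite{Mor}, all of which \cite{Nag1} also uses, together with textbook facts on curves and their coverings. Nothing is quoted from \cite{Nag1}, \cite{Nag2}, \cite{Oda} or \cite{Tama}; in particular the case $n=1$ is proved here too.

Several ideas are borrowed. The induction, the choice of $l$ and the reduction to $\xi$ come from \cite{Nag1}. The use of a single rational point is in \cite{Nag2}. Lemma \ref{spec}(2) is an easy case of the pointwise criteria of Cadoret and Tamagawa, for which see \cite[\S4]{Gat} and \cite[\S1.1]{Duan}. Detecting bad reduction by a loop in the special fiber of a covering is the idea of Tamagawa's proof in \cite[\S5]{Tama}; see also the solvable version of his criterion in \cite[\S3]{Yam}. The count of generating tuples in Lemma \ref{mono} is due to P.~Hall \cite{Hall}.

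Section 2 recalls the coverings we use. Section 3 shows that one Jacobian detects good reduction of a curve. Section 4 bounds the monodromy of the coverings, and Section 5 extends coverings and curves over a smooth model. Section 6 proves the theorem.

\section{Review of Abel--Jacobi coverings}

In this section, $C\to S$ is a proper curve of genus $h$ with a section $s$, and $N$ is a positive integer invertible on $S$. The Jacobian $J(C)=\Pic^0_{C/S}$ is an abelian scheme \cite[9.4, Proposition 4]{BLR}. Let $j\colon C\to J(C)$ be the morphism $c\mapsto[c-s]$.

\begin{dfn}
We write $C^{(N)}\to C$ for the pullback by $j$ of the multiplication $N\colon J(C)\to J(C)$.
\end{dfn}

This is a finite \'etale covering, and its pullback by $s$ is $J(C)[N]$. Over a geometric fiber of $C$ with fundamental group $\Pi$, it is the connected covering corresponding to
\begin{equation}\label{cft}
\Ker\bigl(\Pi\to\Pi^{\ab}/N\bigr),\qquad \Pi^{\ab}/N\cong(\mathbb Z/N)^{2h}
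\end{equation}
(see \cite[\S9]{Mil}). Hence $C^{(N)}\to S$ is again a proper curve. It has the section $(s,0)$, so the construction can be repeated. The construction commutes with base change.

\section{Good reduction criterion for proper curves with sections}

In this section, $R$ is a discrete valuation ring with fraction field $F$ and arbitrary residue field $k$, and $l$ is a prime invertible in $R$. We recall three facts.
\begin{description}
\item[(a)] An abelian variety $A$ over $F$ has good reduction if and only if $A[l^m]$ is unramified for all $m$. In that case it extends to an abelian scheme over $R$ \cite[7.4, Theorem 5]{BLR}.
\item[(b)] A rational $R$-map from a regular $R$-scheme to an abelian scheme over $R$ is a morphism \cite[8.4, Corollary 6]{BLR}.
\item[(c)] Let $\mathfrak C$ be a regular proper flat model of a proper curve $C$ over $F$ with a rational point. Then $\Pic^0_{\mathfrak C/R}$ is the identity component of the N\'eron model of $J(C)$ \cite[9.5, Theorem 4]{BLR}. So if $J(C)$ has good reduction, then $\Pic^0$ of $\mathfrak C_{\bar k}$ contains no torus, and the incidence graph of $\mathfrak C_{\bar k}$ is a tree \cite[9.2, Corollary 12]{BLR}.
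\end{description}
The vertices of the \emph{incidence graph} are the irreducible components and the points lying on at least two of them. An edge joins each such point to each component through it.

\begin{prop}\label{curve}
Let $C$ be a proper curve with a section over $F$. If $J(C^{(l)})$ has good reduction, then so does $C$.
\end{prop}

\begin{proof}
Since $J(C)$ is a quotient of $J(C^{(l)})$, it extends to an abelian scheme $\mathfrak J$ by (a). If the genus $h$ of $C$ is $1$, then $C\cong J(C)$ and we are done. Assume $h\geq2$, and let $\mathfrak C$ be the minimal regular model of $C$. By (b), $j$ extends to $\mathfrak C\to\mathfrak J$. Pulling back $l\colon\mathfrak J\to\mathfrak J$ gives a finite \'etale covering $\mathfrak C'\to\mathfrak C$, and $\mathfrak C'$ is a regular model of $C^{(l)}$. On reduced geometric special fibers we obtain a torsor $Z'\to Z$ under $G=(\mathbb Z/l)^{2h}$.

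By (c), the incidence graph of $Z'$ is a tree, so
\[
\#\{\text{components}\}+\#\{\text{intersection points}\}-\#\{\text{edges}\}=1.
\]
The group $G$ acts freely on the closed points of $Z'$, hence on the edges. Therefore the number of components is $1$ modulo $l$, and the $l$-group $G$ stabilizes one of them. This component is an irreducible $G$-torsor over a component $D$ of $Z$. So the normalization $\widetilde D$ has a connected \'etale $G$-covering, and its genus is at least $h$.

It remains to see that a component of such large genus fills the special fiber. Let $E$ be the reduced component of $\mathfrak C_k$ under $D$, let $e$ be its multiplicity, and let $k_0$ be the field $H^0(E,\mathcal O_E)$. As $\widetilde D$ is the normalization of a reduced component of $E\otimes_{k_0}\bar k$, the map $H^1(E,\mathcal O_E)\otimes_{k_0}\bar k\to H^1(\widetilde D,\mathcal O_{\widetilde D})$ is onto. Hence $-\chi(\mathcal O_E)\geq h-1$. By minimality, the relative canonical class $\omega$ has degree $\geq0$ on every component \cite[\S9.3]{Liu}. Adjunction gives
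\[
2h-2=\omega\cdot\mathfrak C_k\ \geq\ e\,(\omega\cdot E)=e\bigl(-2\chi(\mathcal O_E)-E^2\bigr)\ \geq\ e\,(2h-2-E^2).
\]
We have $E^2\leq0$, with equality only if $E$ is the only component \cite[\S9.1]{Liu}. Thus $e=1$ and $\mathfrak C_k=E$. The section passes through a smooth rational point of $E$, so $E$ is geometrically integral and $\mathfrak C_{\bar k}=D$. This curve has arithmetic genus $h$ and geometric genus at least $h$, so it is smooth.
\end{proof}

\section{Monodromy of Abel--Jacobi coverings}

In this section we find coverings to which condition (B) applies.

A \emph{pointed variety} $(V,v)$ is a proper smooth geometrically connected $K$-scheme $V$ with a point $v\in V(K)$. Put $\Delta_V=\pi_1(V\otimes K^{\sep},\bar v)$. The point $v$ gives a decomposition $\pi_1(V,\bar v)=\Delta_V\rtimes G_K$, and the Galois action on $\Delta_V$ is conjugation. This group acts on the fiber $W_{\bar v}$ of any finite \'etale covering $W\to V$, with $G_K$ acting in the usual way on $K^{\sep}$-points.

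\begin{dfn}
A finite \'etale covering $W\to V$, not necessarily connected, is a \emph{$p'$-covering} if $\Delta_V$ acts on $W_{\bar v}$ through $\Delta_V^{p'}$.
\end{dfn}

Pullback along a morphism of pointed varieties preserves $p'$-coverings and does not change the $G_K$-set $W_{\bar v}$.

\begin{lem}\label{fix}
Suppose that $I_K$ acts trivially on $\Delta_V^{p'}$. Let $W\to V$ be a geometrically connected $p'$-covering with a $K$-point $w$ above $v$. Then $I_K$ acts trivially on $W_{\bar v}$.
\end{lem}

\begin{proof}
Every point of $W_{\bar v}$ is $\gamma w$ for some $\gamma\in\Delta_V$. For $\sigma\in I_K$ we have $\sigma\gamma w=(\sigma\gamma\sigma^{-1})\sigma w=\gamma w$.
\end{proof}

\begin{lem}\label{mono}
Let $(Y,y)$ be a pointed variety, $X\to Y$ a proper curve of genus $h$ with a section $s$, and $x=s(y)$. Let $l\neq p$ be a prime such that $|\GL_{2h}(\mathbb F_l)|$ is prime to $p$. Then $W=(X^{(l)})^{(l^m)}$ is a $p'$-covering of $(X,x)$ for every $m\geq1$.
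\end{lem}

\begin{proof}
Let $\Pi=\pi_1(X_{\bar y},\bar x)$, and put
\[
\Pi_1=\Ker(\Pi\to\Pi^{\ab}/l),\qquad \Pi_2=\Ker(\Pi_1\to\Pi_1^{\ab}/l^m).
\]
By \eqref{cft}, $W_{\bar y}\to X_{\bar y}$ is the connected covering given by the characteristic subgroup $\Pi_2$ of $\Pi$. So the finite $l$-group $P=\Pi/\Pi_2$ acts simply transitively on $W_{\bar x}$. Its Frattini subgroup is $\Phi=\Pi_1/\Pi_2$, and $P/\Phi\cong\mathbb F_l^{2h}$.

Let $\Gamma\supset P$ be the image of $\Delta_X$ in the permutation group of $W_{\bar x}$. The image of $\Pi$ in $\Delta_X$ is normal, being the kernel of $\Delta_X\to\Delta_Y$ \cite[X, Corollaire 1.4]{SGA1}. So $P$ is normal in $\Gamma$. The stabilizer $\Gamma_w$ of a point $w\in W_{\bar x}$ has index $|P|$ in $\Gamma$. It acts faithfully on $P$ by conjugation, because $\gamma(aw)=(\gamma a\gamma^{-1})w$ for $\gamma\in\Gamma_w$ and $a\in P$. It therefore acts freely on the set of $2h$-tuples that generate $P$. These tuples are exactly the lifts of the bases of $P/\Phi$. Hence $|\Gamma|$ divides
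\[
|P|\cdot|\Phi|^{2h}\cdot|\GL_{2h}(\mathbb F_l)|,
\]
which is prime to $p$.
\end{proof}

\section{Extension of coverings and curves}

In this section, $(Y,y)$ is a pointed variety with function field $F$ and with a smooth model $\mathfrak Y$. The special fiber of $\mathfrak Y$ is smooth and connected. Let $\xi$ be its generic point, so that $\mathcal O_{\mathfrak Y,\xi}$ is a discrete valuation ring of $F$.

\begin{lem}\label{spec}
\begin{enumerate}
\item[(1)] $I_K$ acts trivially on $\Delta_Y^{p'}$.
\item[(2)] Let $T\to Y$ be a $p'$-covering such that $I_K$ acts trivially on $T_{\bar y}$. Then $T$ is unramified at $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O^{\sh}$ be the strict henselization of $O_K$ whose fraction field $K^{\sh}$ is the fixed field of $I_K$. Consider the homomorphism
\[
q\colon\ \Delta_Y\rtimes I_K=\pi_1(Y\otimes K^{\sh},\bar y)\longrightarrow\pi_1(\mathfrak Y\otimes O^{\sh},\bar y)^{p'}.
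\]
It kills $I_K$, since $y$ extends to the simply connected scheme $\Spec O^{\sh}$. Grothendieck's specialization theorem says that $q$ identifies $\Delta_Y^{p'}$ with the target (\cite[X, 2.1 and 3.9]{SGA1}; see \cite[XII, \S5]{SGA4} for a henselian base). This proves (1).

It also shows that $\Ker\,q$ is generated by $I_K$ and $\Ker(\Delta_Y\to\Delta_Y^{p'})$. In (2), both groups act trivially on $T_{\bar y}$. So $T\otimes K^{\sh}$ extends to a finite \'etale covering of $\mathfrak Y\otimes O^{\sh}$. As $O^{\sh}$ is ind-\'etale over $O_K$, this proves (2).
\end{proof}

The next statement is Moret-Bailly's theorem in the form we need, together with its elementary analogue in genus $1$.

\begin{prop}\label{purity}
Suppose $p\neq2,3$. Let $X\to Y$ be a proper curve of genus $h$ with a section. If $X_F$ has good reduction over $\mathcal O_{\mathfrak Y,\xi}$, then $X$ extends to a proper curve over $\mathfrak Y$.
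\end{prop}

\begin{proof}
Spread out the smooth model of $X_F$ and glue it to $X$. This extends $X$ and its section over an open set $U\subset\mathfrak Y$ containing $Y$ and $\xi$. The complement of $U$ has codimension $\geq2$ in the regular scheme $\mathfrak Y$. The theorem of \cite{Mor} states that a proper curve of genus $\geq2$ over such an open subset of a regular Noetherian scheme extends to a proper curve over the whole scheme.

Let $h=1$. Since $6$ is invertible, the elliptic curve over $U$ is given by Weierstrass data: a line bundle $L$ and sections $a$ of $L^4$ and $b$ of $L^6$, with $4a^3+27b^2$ nowhere zero \cite[\S2.2]{KM}. By regularity, $L$, $a$ and $b$ extend to $\mathfrak Y$. The zero locus of $4a^3+27b^2$ is a divisor disjoint from $U$, so it is empty. The extended data define an elliptic curve over $\mathfrak Y$.
\end{proof}

\section{Proof of the main theorem}

We prove a more precise statement, in which (B) is assumed at one point only.

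\begin{thm}\label{precise}
Consider a factorization \eqref{tower} with sections $s_i$ and all genera $\leq g$, where $p=0$ or $p>2g+1$. Give $X_i$ the base point $x_i=s_i\circ\cdots\circ s_1\in X_i(K)$. If $I_K$ acts trivially on $\Delta_X^{p'}$, then \eqref{tower} is the generic fiber of a sequence of proper curves
\[
\mathfrak X_n\to\mathfrak X_{n-1}\to\cdots\to\mathfrak X_0=\Spec O_K.
\]
\end{thm}

\begin{proof}
If $p=0$, let $l$ be any prime. Otherwise choose, by Dirichlet's theorem, a prime $l$ that is a primitive root modulo $p$. Its order modulo $p$ is $p-1>2g$, so $p$ divides none of $l,\ l-1,\ \ldots,\ l^{2g}-1$. In both cases $|\GL_{2h}(\mathbb F_l)|$ is prime to $p$ for all $h\leq g$.

We use induction on $n$, the case $n=0$ being trivial. Let $n\geq1$; then $g\geq1$, so $p\neq2,3$. Write $Y=X_{n-1}$, $y=x_{n-1}$, $s=s_n$ and $x=x_n$. The map $\Delta_X^{p'}\to\Delta_Y^{p'}$ is $I_K$-equivariant, and it is onto because of $s$. So the induction hypothesis applies to $Y$ and gives a smooth model $\mathfrak Y=\mathfrak X_{n-1}$. Let $F$ and $\xi$ be as in Section 5.

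Put $X'=X^{(l)}$, with its section $s'$ above $s$. Fix $m\geq1$ and put $W=(X')^{(l^m)}$. By Lemma \ref{mono}, $W\to X$ is a $p'$-covering. Since $W\to Y$ is a proper curve with a section above $s$, the scheme $W$ is geometrically connected and has a $K$-point above $x$. By Lemma \ref{fix}, $I_K$ acts trivially on $W_{\bar x}$.

The pullback $T=s^*W$ is thus a $p'$-covering of $Y$, and $I_K$ acts trivially on $T_{\bar y}=W_{\bar x}$. By Lemma \ref{spec}(2), $T$ is unramified at $\xi$. Now $T$ contains
\[
s'^*W=J(X')[l^m]
\]
as an open and closed subscheme. Hence $J(X')[l^m]$ is unramified at $\xi$ for every $m$, and $J(X'_F)$ has good reduction over $\mathcal O_{\mathfrak Y,\xi}$ by fact (a) of Section 3. By Proposition \ref{curve}, so does $X_F$. By Proposition \ref{purity}, $X$ extends to a proper curve $\mathfrak X_n\to\mathfrak Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
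Assume (A). A valuation ring of $K(x)$ over $O_K$ is discrete, and base change gives a smooth model of $X\otimes K(x)$ over it. Lemma \ref{spec}(1), applied to the pointed variety $(X\otimes K(x),x)$ over $K(x)$, gives (B).

Assume (B), and that $p=0$ or $p>2g+1$. Choose a factorization \eqref{tower} with all genera $\leq g$. Condition (B) at the rational point $x_n$ is the hypothesis of Theorem \ref{precise}, and $\mathfrak X_n$ is a smooth model of $X$.
\end{proof}

\end{document}
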